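\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tabularx}

\newcommand{\qAC}{\ensuremath{\mathsf{qAC}^0}}
\newcommand{\AC}{\ensuremath{\mathsf{AC}^0}}
\newcommand{\FOLL}{\ensuremath{\mathsf{FOLL}}}
\newcommand{\CSM}{\ensuremath{\mathrm{CSM}}}
\newcommand{\Parity}{\textsc{Parity}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vCom}{\mathbf{Com}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cayley Semigroup Membership\\ without the Reachability Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cayley semigroup membership problem is to decide, from the multiplication
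table of a semigroup with $N$ elements, whether an element $t$ lies in the
subsemigroup generated by a set $X$. Fleischer proved that for groups and for
commutative semigroups this can be done in \qAC, so that neither variant is hard
for a class containing \Parity. For groups, his proof and its later refinements
search for a short computation of $t$ from $X$, whose existence is the
Reachability Lemma of Babai and Szemer\'edi.

We give a proof for groups in which $t$ is never computed from $X$. The circuit
checks that $t$ lies in every subgroup containing $X$. It can list the subgroups
because, by an averaging argument, each of them is the set of subproducts of
$O(\log N)$ elements. The same subproduct test also handles commutative
semigroups. The circuits have size $N^{O(\log N)}$, and the argument for groups
carries over to quasigroups.
\end{abstract}

\section{Introduction}

Let $\gen{X}$ denote the subsemigroup generated by a subset $X$ of a finite
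semigroup. Jones, Lien and Laaser showed that testing membership in $\gen{X}$ is
$\mathsf{NL}$-complete when the semigroup is given by its multiplication
table~\cite{JLL76}. Restricting the input to a class $\vV$ of finite semigroups
leads to the following problem.

\medskip
\noindent
\begin{tabularx}{\textwidth}{lX}
\hline
$\CSM(\vV)$ & \\
\hline
\textsf{Input}: & A multiplication table of some $S\in\vV$, together with
$X\subseteq S$ and $t\in S$\\
\textsf{Question}: & Does $t\in\gen{X}$ hold?\\
\hline
\end{tabularx}
\medskip

Our subject is Fleischer's theorem~\cite{F18} that this problem has
constant-depth circuits of quasi-polynomial size for the class $\vG$ of finite
groups and for the class $\vCom$ of finite commutative semigroups.

\subparagraph{Related Work.}
Barrington and McKenzie~\cite{BM91} reduced $\CSM(\vG)$ to undirected
connectivity, which is in log-space by Reingold's theorem~\cite{R08}, and they
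suggested that it could be hard for log-space. Barrington, Kadau, Lange and
McKenzie~\cite{BKLM01} ruled this out for Abelian groups and some solvable
groups. They did so by placing these cases in \FOLL, the class given by circuits
of polynomial size and depth $O(\log\log n)$.

Fleischer's proof for arbitrary groups has three parts. The Reachability Lemma of
Babai and Szemer\'edi~\cite{BS84} supplies a straight-line program of length
$O(\log^2N)$ that computes $t$ from $X$ in a group of order $N$. The inversions
in this program are replaced by powers. Finally, all programs of the resulting
length are enumerated and simulated. Later work keeps the Reachability Lemma at
the center. The bound was sharpened to nondeterministic polylogarithmic
time~\cite{F22}. Collins, Grochow, Levet and Wei\ss~\cite{CGLW25} extended the
lemma to quasigroups and obtained an algorithm that guesses $O(\log^2N)$ bits.
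Stober, Thumm and Wei\ss~\cite{STW26} determined all pseudovarieties of
semigroups with programs of polylogarithmic length.

\subparagraph{Our Contributions.}
We show that the group case needs no straight-line programs. By definition,
$t\in\gen{X}$ says that every subsemigroup containing $X$ contains $t$. This is
already a constant-depth condition, and its only defect is that it quantifies
over all subsets of the group. We replace that quantifier by one over sequences
of logarithmic length, each of which stands for its set of subproducts.

The gain comes from quantifying universally. A sequence that is to prove
membership must be built from $X$, with each new entry derived cheaply from the
earlier ones. Arranging this is the work done in the Reachability Lemma. A
sequence that is to refute membership only has to describe a closed set
containing $X$ and missing $t$, and the circuit can check that directly. Its
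entries need no derivation, so we may pick them at random from $\gen{X}$.

For commutative semigroups we use the same subproduct test under an existential
quantifier. This half is a streamlined form of the known argument. In both cases
the circuits have size $N^{O(\log N)}$, whereas the construction in~\cite{F18}
gives $N^{O(\log^3N)}$ for groups. We obtain the full \qAC\ theorem, but we do
not recover the sharper nondeterministic time bounds of~\cite{F22,CGLW25} for
groups.

The two lemmas we use are not new, and both are proved below.
Lemma~\ref{lem:com} refines the pigeonhole argument of~\cite{F18} by a count that
Gomory~\cite{G69} used for Abelian groups. Programs of logarithmic length for
commutative semigroups also appear in~\cite{STW26}. Lemma~\ref{lem:group} goes
back to Erd\H{o}s and R\'enyi~\cite{ER65} and to Babai and
Erd\H{o}s~\cite{BE82}, whose averaging idea we follow. Chattopadhyay, Tor\'an and
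Wagner~\cite{CTW13} guess such sequences for an entire group or quasigroup in
order to test isomorphism. The step we have not found in the literature is to
decide membership by quantifying universally over such sequences and testing
closure.

\section{Preliminaries}

\subparagraph{Algebra.}
Throughout, $S$ is a semigroup with $N$ elements and logarithms are to base~$2$.
We put $\gen{\emptyset}=\emptyset$. If $S$ is a group and $X\neq\emptyset$, then
$\gen{X}$ is a subgroup because $S$ is finite. For a sequence
$w=(w_1,\dots,w_k)$ over $S$, its set of \emph{subproducts} is
\[
  P(w)=\{\,w_{i_1}\cdots w_{i_m} \mid m\ge1,\ 1\le i_1<\dots<i_m\le k\,\}.
\]
We call $w$ \emph{short} if $0\le k\le 2\log(N+1)+2$. There are $N^{O(\log N)}$
short sequences.

\subparagraph{Complexity.}
The class \qAC\ consists of the problems decided by families of constant-depth
circuits of size $2^{\log^{O(1)}n}$ on $n$ input bits, with NOT gates and with
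AND and OR gates of unbounded fan-in. Polynomial size gives \AC.

The elements of $S$ are named $0,\dots,N-1$. The table entries and $t$ are
written in binary, and $X$ is a bit vector. For fixed names $a,b,c$, each of the
conditions $ab=c$, $a\in X$ and $t=a$ is then a single AND of input bits or their
negations. (If $X$ is given as a list, $a\in X$ is an OR of such ANDs, which
changes nothing below.) A quantifier over a range depending only on $N$ is one
AND or OR gate, with one subcircuit for each value in the range.

\section{Parallel Algorithms from Subproducts}

We first build a circuit that recognizes subproducts. We then show that short
sequences suffice for both classes of semigroups.

\subsection{Subproduct Circuits}

\begin{proposition}\label{prop:test}
Fix $N$, a name $s$ and a sequence $w$ of $k$ names. The condition $s\in P(w)$
can be decided from the table of $S$ by an OR of at most $(2N)^k$ AND gates.
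\end{proposition}

\begin{proof}
We have $s\in P(w)$ if and only if there are indices $i_1<\dots<i_m$ and elements
$s_1,\dots,s_m$ with $s_1=w_{i_1}$, $s_m=s$ and $s_{j-1}w_{i_j}=s_j$ for
$1<j\le m$. There are at most $2^kN^k$ choices. Each choice prescribes some table
entries, which one AND gate checks.
\end{proof}

\subsection{Short Sequences}

\begin{lemma}\label{lem:com}
If $S$ is commutative and $t\in\gen{X}$, then $t\in P(w)$ for a short sequence
$w$ in which every entry lies in $X$ or is the square of the preceding entry.
\end{lemma}

\begin{proof}
Let $X=\{x_1,\dots,x_r\}$. For a nonzero vector $f$ of $r$ nonnegative integers,
write $x^f=\prod_{f_i>0}x_i^{f_i}$. Take the lexicographically least $e$ with
$x^e=t$. The nonzero vectors lying componentwise below or at $e$ have distinct
values. Indeed, if two of them satisfied $x^f=x^g$ with $f$ lexicographically
less than $g$, then $e-g+f$ would be a smaller choice for $e$. Hence
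$\prod_i(e_i+1)\le N+1$.

For each $i$ with $e_i>0$, list the powers $x_i,x_i^2,x_i^4,\dots$ with exponent
at most $e_i$, and let $w$ be the concatenation of these lists. The binary
expansions of the $e_i$ show that $t\in P(w)$. The $i$-th list has
$1+\lfloor\log e_i\rfloor\le2\log(e_i+1)$ entries, so $w$ has at most
$2\log(N+1)$ entries.
\end{proof}

In a group, one sequence can cover a whole subgroup. No generating set plays a
role here.

\begin{lemma}\label{lem:group}
Every group $H$ of order $q$ equals $P(w)$ for a sequence $w$ over $H$ of length
at most $2\log q+2$.
\end{lemma}

\begin{proof}
Let $\delta(w)$ be the fraction of $H$ missing from $P(w)$, and append a
uniformly random $h\in H$ to $w$. An element $s$ is missing afterwards only if
both $s$ and $sh^{-1}$ were missing before. Since $sh^{-1}$ is uniform in $H$,
the expected new fraction is at most $\delta(w)^2$, and some $h$ achieves this
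bound. Start with any single entry and append $\lceil2\log q\rceil$ entries in
this way. The missing fraction is then at most
$(1-1/q)^{q^2}\le\exp(-q)<1/q$, so it is zero.
\end{proof}

\begin{theorem}[Fleischer]\label{thm:main}
The problems $\CSM(\vG)$ and $\CSM(\vCom)$ belong to \qAC. More precisely, they
have constant-depth circuits of size $N^{O(\log N)}$.
\end{theorem}

\begin{proof}
If $S$ is a group, then $t\in\gen{X}$ if and only if
\begin{equation}\label{eq:group}
  \text{for all short } w:\qquad
  X\cup P(w)P(w)\subseteq P(w)\ \Longrightarrow\ t\in P(w).
\end{equation}
Indeed, the premise implies $\gen{X}\subseteq P(w)$, which gives one direction.
For the other, apply~\eqref{eq:group} to a short $w$ with $P(w)=\gen{X}$.
Lemma~\ref{lem:group} provides one, unless $X=\emptyset$, in which case we take
the empty sequence.

If $S$ is commutative, then $t\in\gen{X}$ if and only if
\begin{equation}\label{eq:com}
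  \text{for some short } w:\qquad t\in P(w)\ \text{ and }\
  \forall i\ \bigl(w_i\in X\ \text{ or }\ (i>1\text{ and }w_i=w_{i-1}^2)\bigr).
\end{equation}
One direction is Lemma~\ref{lem:com}. For the other, all entries of such a $w$
lie in $\gen{X}$, and hence so do its subproducts.

Apart from the quantifier over $w$, both conditions use a fixed number of
quantifiers over elements or positions, applied to tests of the forms $ab=c$,
$a\in X$, $t=a$ and $a\in P(w)$. Turn each quantifier into a gate and use
Proposition~\ref{prop:test} for the last kind of test. The depth is constant.
There are $N^{O(\log N)}$ sequences $w$, and each contributes $N^{O(\log N)}$
gates.
\end{proof}

\begin{corollary}
Neither $\CSM(\vG)$ nor $\CSM(\vCom)$ is hard under \AC\ reductions for a class
containing \Parity. This applies to $\mathsf{ACC}^0$, $\mathsf{TC}^0$,
$\mathsf{NC}^1$, $\mathsf{L}$ and $\mathsf{NL}$.
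\end{corollary}

\begin{proof}
Otherwise \Parity\ would be in \qAC. But for each fixed $d\ge2$, circuits of
depth $d$ for the parity of $n$ bits have size
$2^{\Omega(n^{1/(d-1)})}$~\cite{H86}.
\end{proof}

\subsection{Other Classes}

A \emph{quasigroup} is a set with a multiplication, not necessarily associative,
whose table is a Latin square. Here $\gen{X}$ is the least set that contains $X$
and is closed under multiplication. The next result was proved in~\cite{CGLW25}
by means of a Reachability Lemma for quasigroups. Our argument needs no
additional lemma.

\begin{corollary}
Membership in finite quasigroups given by their tables is in \qAC.
\end{corollary}

\begin{proof}
Evaluate subproducts from left to right, as Proposition~\ref{prop:test} already
does. If $H=\gen{X}$ is nonempty, it is a quasigroup, since left and right
multiplication by its elements are injective maps of the finite set $H$ into
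itself. In the proof of Lemma~\ref{lem:group}, replace $sh^{-1}$ by the unique
$a\in H$ with $ah=s$. This element runs through $H$ as $h$ does, so the lemma
holds for $H$. Thus~\eqref{eq:group} again characterizes membership.
\end{proof}

Fleischer derives Theorem~\ref{thm:main} from a general criterion. We did not
need it, but we include it for completeness, with the same guess-and-check idea
as in~\cite{F18,F22}. A class $\vV$ has the \emph{poly-logarithmic circuits
property} if there is a constant $c$ such that, for all $S\in\vV$ and
$X\subseteq S$, each $t\in\gen{X}$ is the last entry of a sequence of length at
most $(2+\log N)^c$ in which every entry lies in $X$ or is a product of two
earlier entries. Such a sequence lists the gate values of a circuit over $S$.

\begin{proposition}[Fleischer]
If $\vV$ has the poly-logarithmic circuits property, then $\CSM(\vV)$ belongs to
\qAC.
\end{proposition}

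\begin{proof}
All entries of such a sequence lie in $\gen{X}$. So membership is the OR, over
the quasi-polynomially many sequences $(s_1,\dots,s_m)$ with
$1\le m\le(2+\log N)^c$, of
\[
  t=s_m\ \wedge\ \bigwedge_{i\le m}
  \Bigl(s_i\in X\ \vee\ \bigvee_{j,\ell<i}s_js_\ell=s_i\Bigr).\qedhere
\]
\end{proof}

\section{Summary and Outlook}

The \qAC\ bound for groups follows from the definition of $\gen{X}$ and one
averaging argument. The bound for commutative semigroups follows from one
pigeonhole argument and the same subproduct circuit.

Listing all subgroups cannot give polynomial size, because an elementary Abelian
$2$-group of order $N$ has $N^{\Omega(\log N)}$ of them. The method therefore
does not settle whether $\CSM(\vG)$ is in \AC, or whether the \FOLL\ bound for
solvable groups~\cite{STW26} extends to all groups.

\end{document}
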